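\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\title{On the free equivariant deformations of the Weyl arrangement of type $B_\ell$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\blk}[1]{\langle #1\rangle}
\newcommand{\half}{\tfrac12}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\begin{abstract}
We determine all equivariant deformations of the Weyl arrangement of type $B_\ell$ whose coning is free, and we give an explicit basis of logarithmic vector fields for each of them. The translation constants may be arbitrary complex numbers. The classification extends to every irreducible root system other than $G_2$.
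\end{abstract}
\maketitle

\section{Introduction}
A deformation of a Weyl arrangement replaces each reflecting hyperplane by finitely many translates. It is called \emph{equivariant} if the number of translates is constant on each orbit of the Weyl group. The best known examples are the extended Catalan and Shi arrangements, whose conings were shown to be free by Yoshinaga \cite{Y} in 2004. Further free equivariant examples are the Shi--Catalan arrangements of Abe and Terao \cite{AT} (see \cite{A} for $B_2$), and the Catalan arrangements of type $BC_\ell$ of Abe, Enomoto, Feigin and Yoshinaga \cite{AEFY}.

Explicit bases came later. In 2021, Suyama and Yoshinaga \cite{SY} found them in type $A$. In 2024, Kawanoue \cite{K} found one for the extended Catalan arrangement of type $B_\ell$, proving a conjecture of Feigin, Wang and Yoshinaga \cite{FWY}. In 2026, Wang \cite{W} treated the Shi case of type $B_\ell$, Guo, Wang and Wang \cite{GWW} the Catalan case of type $D_\ell$, and Kawanoue and Kobayashi \cite{KK} both cases in types $B_\ell$ and $C_\ell$. Suyama \cite{Su} gave operator formulas for both cases in all types. These formulas all concern extended Catalan and Shi arrangements, where one interval of integers is used for every root of a reduced root system.

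Here we extend Kawanoue's theorem to \emph{every} free equivariant deformation of type $B_\ell$. We make no assumption on the positions of the translates, so the first task is to find these arrangements. The list turns out to be longer than the examples above.

\bigskip

Let $\ell\geq2$ and $S=\bC[x_1,\dots,x_\ell]$. The positive roots of $B_\ell$ are the short roots $x_i$ and the long roots $x_i\pm x_j$ $(i<j)$. A deformation $\cA$ consists of the hyperplanes $\alpha=d$, where $\alpha$ is a positive root and $d$ runs over a finite, possibly empty, set $M_\alpha\subset\bC$. We put $M_{-\alpha}=-M_\alpha$ and $C_i=M_{x_i}$. Thus $\cA$ is equivariant if there are $p,q\geq0$ with $|C_i|=p$ for all $i$ and $|M_\alpha|=q$ for all long $\alpha$. Deformations of types $C_\ell$, $BC_\ell$ and $D_\ell$ are special cases. Two deformations are \emph{equivalent} if they differ by an affine automorphism whose linear part permutes the reflecting hyperplanes.

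We write $c\cA$ for the coning of $\cA$, with new variable $z$, and $D(c\cA)$ for its module of logarithmic vector fields. The homogenization of a derivation $\theta$ of $S$ is $\widetilde\theta$, and $\delta_E=z\partial_z+\sum_ix_i\partial_{x_i}$. We use the notation
$$[a,b]=\{a,a+1,\dots,b\},\qquad \blk n=\bigl[-\tfrac{n-1}2,\tfrac{n-1}2\bigr],\qquad\blk0=\emptyset.$$
For $a,b\in\bZ_{\geq0}$, let $K(a,b)$ consist of the first $a$ terms of the first list and the first $b$ terms of the second list below:
\begin{equation}\label{lists}
0,\,1,\,-1,\,2,\,-2,\dots\qquad\text{and}\qquad \half,\,-\half,\,\tfrac32,\,-\tfrac32,\dots.
\end{equation}
A finite set $C=-C\subset\frac12\bZ$ is \emph{saturated} if $d\in C$ and $d\geq1$ imply $d-1\in C$. We consider four families, in which $m\in\bZ_{\geq0}$ and $\alpha$ runs over the positive long roots.
\begin{itemize}
\item[(Grid)] $M_\alpha=\emptyset$, and the $C_i$ are arbitrary.
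\item[(Cat)] $M_\alpha=[-m,m]$ and $C\subset C_i\subset\hat C=C\cup\{\pm c\}$ for all $i$. Here $C=-C$ is finite, $c\notin C$ and $0\in\hat C$. If $m\geq1$, both $C$ and $\hat C$ are saturated.
\item[(Shi)] $M_\alpha=[-m,m+1]$ and $C_i=K(a_i,b_i)$, where $|a_i-a_j|\leq1$ and $|b_i-b_j|\leq1$ for all $i,j$. In $(a_1,\dots,a_\ell)$ the even entries precede the odd ones, and in $(b_1,\dots,b_\ell)$ the odd entries precede the even ones.
\item[(Shi$'$)] $M_\alpha=[-m,m+1]$, $C_i=K(a,b)$ for $i<\ell$, and $C_\ell=K(a,b-1)\cup\{-b/2\}$. Here $a\geq2$ is even and $b$ is odd.
\end{itemize}

We now define the bases. Put $s=(m+1)/2$. For a saturated set $C$ and $h\in S[t^2]$, let
$$
g(t)=h(t)\,w_C(t)\prod_{i=1}^\ell\prod_{k\in\blk m}\bigl(t^2-(x_i+k)^2\bigr),\qquad
w_C(t)=\frac{\prod_{d\in C,\,d\geq0}\bigl(t^2-(d-s)^2\bigr)}{\prod_{j=1}^{m+1}(t^2-j^2/4)}.
$$
Expand $g$ in partial fractions with respect to $t^2$, and define $G(t)$ by the $S$-linear substitution
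\begin{equation}\label{prim}
t^{2n}\longmapsto\frac{B_{2n+1}(t+\frac12)}{2n+1},\qquad
\frac1{t^2-j^2/4}\longmapsto-\frac1j\sum_{k\in\blk j}\frac1{t-k},
\end{equation}
where $B_n(t)$ is the Bernoulli polynomial. Then $G$ is odd in $t$ and $G(t+\frac12)-G(t-\frac12)=g(t)$. We set
$$\delta_C[h]=\sum_{i=1}^\ell G\Bigl(x_i+\frac m2\Bigr)\partial_{x_i}.$$
For any finite $C=-C$, put $P_C(x)=\prod_{d\in C}(x-d)$ if $0\in C$, and $P_C(x)=x^{-1}\prod_{d\in C}(x-d)$ otherwise.

For (Grid), let $\theta_k=\prod_{d\in C_k}(x_k-d)\,\partial_{x_k}$. For (Cat) with $m\geq1$, let
$$
\theta_k=\delta_{\hat C}[t^{2k-2}]\quad(1\leq k<\ell),\qquad
\theta_\ell=f\,\delta_C[1],\qquad
f=\prod_{i=1}^\ell\frac{x_i^2-c^2}{\prod_{d\in\hat C\setminus C_i}(x_i-d)}\in S.
$$
For (Cat) with $m=0$, let $\theta_k=\sum_ix_i^{2k-2}P_{\hat C}(x_i)\partial_{x_i}$ for $k<\ell$, and $\theta_\ell=f\sum_iP_C(x_i)\partial_{x_i}$.

For (Shi), put $D_k=C_k\cap(-C_k)$. Let $T_k$ be the set which contains $a_k/2$ if $a_k$ is even, $b_k/2$ if $b_k$ is odd, and nothing else. Put $\rho_k(t)=\prod_{c\in T_k}(t+s-c)$ if $T_k\neq\emptyset$, and $\rho_k(t)=t-s-x_k$ otherwise. We define
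\begin{gather*}
L_k(t)=\prod_{i<k}\bigl(t^2-(x_i-s)^2\bigr),\qquad
R_k(t)=\rho_k(t)\,(t-s+x_k)\prod_{j>k}\bigl((t-s)^2-x_j^2\bigr),\\
h_k(t)=L_k(t)\,\frac{R_k(t)-R_k(-t)}{2t},\qquad \theta_k=\delta_{D_k}[h_k]\qquad(1\leq k\leq\ell).
\end{gather*}
For (Shi$'$), we use these formulas with all $(a_i,b_i)=(a,b)$, except that $h_\ell=L_\ell(t)(t^2-\varphi(x_\ell))$. Here $\varphi$ is the polynomial of degree at most one with $\varphi(\frac a2)=(\frac a2-s)^2$ and $\varphi(-\frac b2)=(\frac b2-s)^2$.

Our main result reads as follows.

\begin{thm}\label{Main}
Let $\cA$ be a deformation of the Weyl arrangement of type $B_\ell$, $\ell\geq2$.
\begin{enumerate}
\item If $\cA$ belongs to one of the four families, then $\delta_E,\widetilde\theta_1,\dots,\widetilde\theta_\ell$ is a basis of $D(c\cA)$.
\item If $\cA$ is equivariant, then $c\cA$ is free if and only if $\cA$ is equivalent to a member of one of the four families.
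\end{enumerate}
\end{thm}

The arrangement of \cite{K} is (Cat) with $C_i=[-m,m]$. Equivariant members which are not among the examples above include (Cat) with $C_i=\{\pm\frac12\}$, and (Shi) with $C_i=\{\frac12\}$ for $i\leq r$ and $C_i=\{0\}$ for $i>r$.

\begin{cor}
The formulas above give a basis for every Shi--Catalan arrangement of type $B_\ell$ or $C_\ell$ in \cite{AT}, and for every Catalan arrangement of type $BC_\ell$ in \cite{AEFY}, with arbitrary multiplicities.
\end{cor}

Part (1) builds on earlier constructions. Discrete integrals were brought to this problem in \cite{SY}. The odd rational primitive \eqref{prim} appears in \cite{KK}, as do the weights $w_C$ of the extended Catalan arrangements of types $B_\ell$, $C_\ell$ and the use of an odd part to pass from Catalan to Shi. The leading terms of the $\theta_k$, including the extra factor in $\theta_\ell$, follow the integral expressions of \cite{FWY}. Part (2) rests on a count of intersection points in rank two.

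In \S4 we extend the classification to the simply laced types and to $F_4$, where one more free family appears. We give no bases there, and we do not treat $G_2$. Deformations which are not equivariant are not classified, although part (1) covers some of them.

\section{Preliminaries}
We first study $\delta_C[h]$, and then derive necessary conditions for freeness.

\subsection{The derivations $\delta_C[h]$}
Fix a saturated set $C$ and $h\in S[t^2]$, and write $F_i=G(x_i+m/2)$.

\begin{prop}\label{tangent}\leavevmode
\begin{enumerate}
\item $F_i\in P_C(x_i)S$.
\item If $c\geq0$, $c\notin C$ and $C\cup\{\pm c\}$ is saturated, then $F_i/P_C(x_i)$ lies in the ideal $(h(c-s),\,x_i^2-c^2)$ of $S$.
\item Let $i\neq j$ and $\varepsilon=\pm1$. Then $F_i-\varepsilon F_j$ vanishes on $x_i-\varepsilon x_j=n$ for $n\in[-m,m]$. On $x_i-\varepsilon x_j=m+1$ it equals $g(x_i-s)$.
\end{enumerate}
\end{prop}
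\begin{proof}
We have $g(x_i+k)=0$ for $k\in\blk m$, and $G$ is odd. Hence
\begin{equation}\label{block}
G(\varepsilon x_i+k)=\varepsilon F_i\qquad(k\in\blk{m+1},\ \varepsilon=\pm1).
\end{equation}

(1) By \eqref{prim}, the poles of $G$ are simple and lie in the real segment $|t|\leq m/2$. So $G(x_i+m/2)$ has poles only at values $x_i\leq0$, and $G(x_i-m/2)$ only at values $x_i\geq0$. Both equal $F_i$, and therefore $x_iF_i\in S$.

It remains to show that $F_i$ is regular and vanishes on $\varepsilon x_i=d$ for each $d\in C$ with $d\geq0$. All nonnegative numbers $d'\in\{d,d-1,\dots\}$ lie in $C$. Each such $d'<s$ cancels the factor with $j=m+1-2d'$ in the denominator of $w_C$. Hence the poles of $G$ in $d+\frac m2+\bZ$ come only from indices $j\leq m-1-2d$, and they satisfy $|t|\leq\frac m2-d-1$. Put $\tau=d-\frac m2$. Then $G$ is regular at $\pm\tau$, and $\varepsilon F_i=G(\tau)$ on $\varepsilon x_i=d$.

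If $2d\leq m$, then $-\tau\in d+\blk{m+1}$, so \eqref{block} gives $G(\tau)=G(-\tau)$ on this hyperplane. If $2d>m$, then $G$ has no pole in $\tau+\bZ$, and
$$G(\tau)-G(-\tau)=\sum_{t\in[s-d,\,d-s]}g(t).$$
Every term vanishes because of the factors of $w_C$ with $s\leq d'\leq d$. In both cases $G(\tau)=0$ on the hyperplane, since $G$ is odd.

(2) Write $h=h(c-s)+(t^2-(c-s)^2)h'$ with $h'\in S[t^2]$, and put $\hat C=C\cup\{\pm c\}$. Then $\delta_C[h]=h(c-s)\delta_C[1]+\delta_{\hat C}[h']$. Apply (1) to both terms, using $P_{\hat C}(x)=(x^2-c^2)P_C(x)$.

(3) Write $n=k'-k$ with $k,k'\in\blk{m+1}$. On $x_i-\varepsilon x_j=n$ we have $x_i+k=\varepsilon x_j+k'$, so \eqref{block} applies. On $x_i-\varepsilon x_j=m+1$ we get
$$F_i-\varepsilon F_j=G\bigl(x_i-\tfrac m2\bigr)-G\bigl(x_i-\tfrac m2-1\bigr)=g(x_i-s),$$
as claimed.
\end{proof}

Put $\lambda=\prod_i(t^2-x_i^2)$ and $\lambda_k=\lambda/(t^2-x_k^2)$. For an even Laurent polynomial $\phi$ in $t$, let $\eta[\phi]=\sum_i\bigl(\int^{x_i}\phi\,dt\bigr)\partial_{x_i}$, where $\int^xt^{2n}dt=x^{2n+1}/(2n+1)$ for $n\in\bZ$.

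\begin{lem}\label{leading}
Let $h$ have total degree $n$ in $t,x_1,\dots,x_\ell$, with top homogeneous part $\bar h$. Write $\deg P_C=2e+2m+1$. Then $\delta_C[h]$ has degree at most $n+\deg P_C+2m(\ell-1)$, and its part of this degree is $\eta[t^{2e}\lambda^m\bar h]$.
\end{lem}
\begin{proof}
At $t=\infty$ we have $w_C=t^{2e}+\cdots$, where the dots are terms of lower order. The function $g$ is a linear combination of terms $x^\mu t^{2r}w_C(t)$. Such a term contributes $x^\mu\psi(t)$ to $G$, where $\psi\in\bC(t)$ is odd and $\psi(t+\frac12)-\psi(t-\frac12)=t^{2r+2e}+\cdots$. The leading exponent of $\psi$ is odd, hence nonzero, so $\psi=t^{2r+2e+1}/(2r+2e+1)+\cdots$. Now substitute $t=x_i+m/2$ and collect the terms of top degree.
\end{proof}

\begin{lem}\label{indep}
Let $e\in\bZ$. Each of the following families is linearly independent over $S$.
\begin{enumerate}
\item $\eta[t^{2e+2k}\lambda^m]$ for $0\leq k<\ell$.
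\item $\eta[t^{2e_k}\lambda^m\lambda_k]$ for $1\leq k\leq\ell$, with any choice of $e_k\in\{e,e+1\}$.
\end{enumerate}
\end{lem}
\begin{proof}
A relation has the form $\eta[t^{2e}\lambda^mh]=0$ with $h\in S[t^2]$ and $\deg_th\leq2\ell$. The odd primitive of $t^{2e}\lambda^mh$ is $t^{2e+1}$ times a polynomial of degree at most $2(m+1)\ell$. It vanishes at each $\pm x_i$, necessarily to order at least $m+1$. So it equals $\kappa t^{2e+1}\lambda^{m+1}$ with $\kappa$ independent of $t$. Differentiating, we get
$$h=\kappa\Bigl((2e+1)\lambda+2(m+1)t^2\sum_k\lambda_k\Bigr).$$
The coefficient of $t^{2\ell}$ on the right is an odd multiple of $\kappa$. In case (1) we have $\deg_th<2\ell$, so $\kappa=0$ and $h=0$.

In case (2), write $h=\sum_{k\notin J}u_k\lambda_k+\sum_{k\in J}u_kt^2\lambda_k$ with $u_k\in S$. Setting $t=x_k$ gives $u_k=2(m+1)\kappa$ for $k\in J$, and $u_k=2(m+1)\kappa x_k^2$ otherwise. So the coefficient of $t^{2\ell}$ is also the even multiple $2(m+1)|J|\kappa$ of $\kappa$. Hence $\kappa=0$ and all $u_k$ vanish.
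\end{proof}

\subsection{The case of rank two}
Let $\cA$ be a deformation of a Weyl arrangement with $c\cA$ free. The hyperplanes whose roots lie in a given plane form an affine line arrangement $\cB$. Its coning is a localization of $c\cA$, so it is free, say with exponents $(1,d_1,d_2)$. Terao's factorization theorem \cite{OT} gives
\begin{equation}\label{b2}
d_1+d_2=|\cB|,\qquad d_1d_2=\sum_Q(n_Q-1),
\end{equation}
where $Q$ runs over the intersection points and $n_Q$ is the number of lines through $Q$. By Ziegler's theorem \cite{Z}, $d_1$ and $d_2$ depend only on the directions of the lines and on the number of lines in each direction.

The incidences in $\cB$, and the conclusions of the next two statements, involve only the $\bQ$-vector space structure of $\bC$. In their proofs we therefore apply a $\bQ$-linear bijection $\bC\to\bR$ fixing $1$, and assume that all constants are real.

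The first statement is essentially the equality case of a classical rearrangement inequality, cf.\ \cite[Chapter X]{HLP}. We include a proof for completeness.

\begin{lem}\label{A2}
Let $|X|=|Y|=|W|=q\geq1$. Suppose that the arrangement of the lines $x\in X$, $y\in Y$, $-x-y\in W$ has a free coning. Then $X,Y,W$ are translates of $\gamma\blk q$ for some $\gamma\neq0$. The sum of their centres is $0$ if $q$ is odd, and $\pm\gamma/2$ if $q$ is even.
\end{lem}
\begin{proof}
Let $n$ be the number of triple points. By \eqref{b2}, $3q^2-n\leq9q^2/4$. Thus $4n\geq3q^2$, and $4n\geq3q^2+1$ if $q$ is odd.

Take a point $O$ on none of the lines. For $\omega\in\{x,y,-x-y\}$, give the line $\omega=c$ the sign of $c-\omega(O)$. Let $\sigma_X,\sigma_Y,\sigma_W$ be the sums of the signs in the three directions. The three lines through a triple point contain exactly two pairs of opposite sign. Counting such pairs, we find
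$$4n\leq3q^2-\sigma_X\sigma_Y-\sigma_W(\sigma_X+\sigma_Y).$$
If $\sigma_X=-\sigma_Y\in\{0,\pm1\}$, equality must hold. For such $O$,
\begin{equation}\label{triple}
\text{any two nonparallel lines of opposite sign meet in a triple point.}
\end{equation}

Let $q$ be odd. Translate so that $X$ and $Y$ have median $0$. Then \eqref{triple} holds for $O$ near the origin with $x(O)y(O)<0$. It gives $0\in W$. Each of the three lines through the origin can be given either sign, so all their intersection points are triple. This means $X=Y=W=-X$. If $q\geq3$, let $\gamma$ be the least positive element of $X$. Then \eqref{triple} gives $c-\gamma\in X$ for every positive $c\in X$, so $X=\gamma\blk q$.

Let $q$ be even. Translate so that the middle elements of $X$ and $Y$ are $\pm a$ and $\pm b$, with $a,b>0$. Then \eqref{triple} holds for $O$ in the rectangle $|x|<a$, $|y|<b$. Hence the line $x+y=a-b$ belongs to the arrangement. It crosses the rectangle, so it can be given either sign. Thus $y\mapsto a-b-y$ is an order reversing bijection $Y\to X$. It follows that $a=b$, $Y=-X$ and $0\in W$. Put $\gamma=2a$, and take $O$ near the origin.

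Let $w\in W$ be positive. By \eqref{triple}, $c+w\in X$ for each negative $c\in X$, and likewise for $Y$. In particular $w-a\in X$, so $w\geq\gamma$. Applying \eqref{triple} to $x=w-a$ and $y=-a$ gives $\gamma-w\in W$. Negative $w$ are treated symmetrically. Hence a nonzero element of $W$ of least absolute value is $\pm\gamma$, and the preceding inclusions give $X=Y=\gamma\blk q$. Now \eqref{triple} shows $W\supset\gamma\blk{q-1}$. The remaining element $w$ of $W$ satisfies $\gamma\sgn w-w\in\gamma\blk{q-1}$, so $w=\pm q\gamma/2$.
\end{proof}

The next proposition is the core of the classification.

\begin{prop}\label{B2}
Put $u=x+y$ and $v=x-y$. Let $|X|=|Y|=p\geq1$ and $|U|=|V|=q\geq1$. Suppose that the arrangement $\cB$ of the lines $x\in X$, $y\in Y$, $u\in U$, $v\in V$ has a free coning.
\begin{enumerate}
\item At least one of the pairs $U,V$ and $X,Y$ consists of arithmetic progressions with a common difference. Singletons are allowed.
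\item Let $U=V=\blk q$ with $q$ even. Then $X,Y\subset\frac12\bZ$. If $0\neq c\in X$, both numbers $\pm(|c|-\frac12)$ lie in $Y$. The same holds with $X$ and $Y$ exchanged.
\item Let $U=V=\blk q$ with $q$ odd. Then $Y=\pm X$. Either $X=-X$, or $X$ consists of a symmetric set containing $0$ and one more element. If $q\geq3$, then $X\subset\frac12\bZ$, and both numbers $\pm(|c|-1)$ lie in $X$ for each $c\in X$ with $|c|\geq1$.
\end{enumerate}
\end{prop}
\begin{proof}
Call the lines $x=c$ and $y=c$ \emph{axial}, and the lines $u=c$ and $v=c$ \emph{diagonal}. Passing to the coordinates $u,v$ exchanges the two kinds. Let $Z$ be the set of points lying on both an axial line and a diagonal line of $\cB$. The sum in \eqref{b2} equals $p^2+q^2+|Z|$, and $d_1d_2\leq(p+q)^2$. If $p$ and $q$ are odd, the Shi--Catalan arrangement with the same multiplicities has $d_1,d_2=p+q\pm1$ by \cite[Corollary 1.3]{AT}. Therefore
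\begin{equation}\label{upper}
|Z|\leq2pq,\qquad\text{and}\qquad|Z|=2pq-1\ \text{ if $p$ and $q$ are odd.}
\end{equation}

\medskip
\noindent{\it Step 1}.\quad We bound $|Z|$ from below. Take a generic point $O$, and define signs of lines and their sums $\sigma_X,\sigma_Y,\sigma_U,\sigma_V$ as in Lemma \ref{A2}. Through a point $Q\in Z$ pass two axial and two diagonal lines of the plane. Of each kind, call the one closer to $O$ a \emph{near line} of $Q$.

Write $Q-O=(\xi,\zeta)$. The near lines have the directions $(x,u)$, $(x,v)$, $(y,u)$ or $(y,v)$ according as
$$\xi(\xi+\zeta)<0,\qquad\xi(\xi-\zeta)<0,\qquad\zeta(\xi+\zeta)<0\qquad\text{or}\qquad\zeta(\xi-\zeta)>0.$$
Each condition involves only the signs of the two lines concerned. Hence the number of $Q\in Z$ whose two near lines belong to $\cB$ is
$$N(O)=2pq-\half\bigl(\sigma_X(\sigma_U+\sigma_V)+\sigma_Y(\sigma_U-\sigma_V)\bigr)\leq|Z|.$$
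Call $O$ \emph{good} if $N(O)=|Z|$, that is, if the near lines of every point of $Z$ belong to $\cB$. If there are good points arbitrarily close to the origin, then every point of $Z$ satisfies
\begin{equation}\label{near}
\begin{aligned}
|x|<|y|&\Rightarrow x\in X,&\qquad|y|<|x|&\Rightarrow y\in Y,\\
|u|<|v|&\Rightarrow u\in U,&|v|<|u|&\Rightarrow v\in V.
\end{aligned}
\end{equation}

\medskip
\noindent{\it Step 2}.\quad Let $q$ be even. Translate so that the middle elements of $U$ and $V$ are $\pm a$ and $\pm b$, with $a,b>0$. Near the origin $\sigma_U=\sigma_V=0$, so every generic $O$ there is good by \eqref{upper}. If $0\in Y$, either diagonal line through a point $(c,0)\in Z$ can be made near by moving $O$. This gives $U=V$. Likewise $0\in X$ gives $U=-V$.

Put $\gamma=\min(a,b)$, and let $0\neq c\in X$. The line $x=c$ meets the lines $u=\gamma\sgn c$ and $v=\gamma\sgn c$ in the points $(c,\pm(|c|-\gamma))$. At least one of these points lies in $Z$. Its other diagonal coordinate is $\pm(2|c|-\gamma)$. No element of $U\cup V$ has absolute value less than $\gamma$, so \eqref{near} gives $|c|\geq\gamma$. It then shows that the $y$-coordinate of this point lies in $Y$. The same argument applies to $0\neq c\in Y$.

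By descent, $X,Y\subset\gamma\bZ$ and $0\in X\cup Y$. Hence $a=b=\gamma$, so both points above lie in $Z$ and both signs occur. This proves (2).

If $0\notin X$, every descent ends at $0\in Y$. So $Y\subset2\gamma\bZ$ and $X\subset\gamma+2\gamma\bZ$. Descending two steps at a time shows that both sets are progressions of difference $2\gamma$. The case $0\notin Y$ is the same.

If $0\in X\cap Y$, then $U=V=-U$. We may assume $p\geq2$, so that $X\cup Y$ contains $\gamma$ or $-\gamma$. Let $d\in U$ with $d>\gamma$. The corresponding axial line meets one of the lines $u=\pm d$ in a point with $|v|=|d-2\gamma|<d$. Thus $d-2\gamma\in U$, and $U=2\gamma\blk q$. This proves (1) when $q$ is even, and by symmetry when $p$ is even.

\medskip
\noindent{\it Step 3}.\quad Let $q$ be odd. Translate so that $U$ and $V$ have median $0$. After changing the signs of $x$ and $y$, we may assume that each of $X,Y$ has at least as many positive as negative elements.

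Take $O$ near the origin with $x(O)>|y(O)|$. Then $\sigma_U=\sigma_V=-1$ and $N(O)=2pq+\sigma_X$. Also $\sigma_X\geq-1$ and $\sigma_X\equiv p\pmod2$. By \eqref{upper}, $O$ is good, and $\sigma_X$ is $-1$ for odd $p$ and $0$ for even $p$. So $X$ has equally many positive and negative elements, or else $p$ is even, $0\in X$, and there is exactly one more positive element. Similarly, generic points near the origin with $y(O)>|x(O)|$ are good.

Let $c>0$. The four points $(\pm c,\pm c)$ lie on the lines $u=0$ and $v=0$ of $\cB$. When $x(O)>|y(O)|$, the near axial line is $x=c$ at $(c,\pm c)$, and $y=\pm c$ at $(-c,\pm c)$. Hence
$$\{c,-c\}\cap Y\neq\emptyset\ \Rightarrow\ c\in X,\qquad -c\in X\ \Rightarrow\ \{c,-c\}\subset Y.$$
The same holds with $X$ and $Y$ exchanged. Since $|X|=|Y|$, we get $X=Y$. Moreover $-c\in X$ implies $c\in X$. This proves the first two assertions of (3).

Suppose that $U=V=\blk q$ with $q\geq3$, and let $0\neq c\in X$. The points $(c,\pm(|c|-1))$ lie in $Z$, with diagonal coordinates $\pm1$ and $\pm(2|c|-1)$. By \eqref{near}, $|c|<1$ forces $|c|=\frac12$, and $|c|\geq1$ forces $\pm(|c|-1)\in X$. This completes (3).

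It remains to prove (1) for odd $p,q\geq3$. We have $X=Y=-X$, and exchanging the two kinds of lines gives $U=V=-U$. Let $c_1$ and $u_1$ be the least positive elements of $X$ and $U$. If $u_1<2c_1$, then \eqref{near} at $(c,u_1-c)$ gives $c-u_1\in X$ for all positive $c\in X$. So $u_1=c_1$ and $X=c_1\blk p$. If $u_1\geq2c_1$, then \eqref{near} at $(c_1,d-c_1)$ gives $d-2c_1\in U$ for all positive $d\in U$. So $u_1=2c_1$ and $U=u_1\blk q$.
\end{proof}

\subsection{The simply laced case}
We use the following theorem of Shi \cite{Sh1,Sh2} on an irreducible root system $\Phi$. If integers $k_\alpha$ $(\alpha\in\Phi^+)$ satisfy $k_{\alpha+\beta}-k_\alpha-k_\beta\in\{0,1\}$ whenever $\alpha,\beta,\alpha+\beta\in\Phi^+$, then the inequalities $k_\alpha<\alpha<k_\alpha+1$ define an alcove.

\begin{lem}\label{centres}
Consider a deformation with $M_\alpha=c_\alpha+\blk{q_\alpha}$ and $q_\alpha\geq1$ for all $\alpha\in\Phi$. Let $\alpha,\beta,\alpha+\beta$ range over the positive roots.
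\begin{enumerate}
\item If always $c_{\alpha+\beta}=c_\alpha+c_\beta$, then a translation makes all $c_\alpha$ zero.
\item If always $c_{\alpha+\beta}-c_\alpha-c_\beta=\pm\frac12$, then a translation and an element of the Weyl group make $c_\alpha=\frac12$ on $\Phi^+$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), translate so that $c_\alpha=0$ on the simple roots, and use induction on the height. For (2), translate so that $c_\alpha=\frac12$ on the simple roots. By the same induction the numbers $k_\alpha=c_\alpha-\frac12$ are integers, and they satisfy Shi's condition. So the inequalities $|\alpha-c_\alpha|<\frac12$ define an alcove. The affine Weyl group moves it to the fundamental alcove.
\end{proof}

\begin{prop}\label{ADE}
Let $\Phi$ be irreducible and simply laced of rank at least two, and let $|M_\alpha|=q\geq1$ for all $\alpha$. Suppose that each subarrangement belonging to a subsystem $A_2$ has a free coning. Then, after a scaling, a translation and an element of the Weyl group, $M_\alpha=[-m,m]$ for all $\alpha\in\Phi^+$ if $q=2m+1$, and $M_\alpha=[-m,m+1]$ for all $\alpha\in\Phi^+$ if $q=2m+2$.
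\end{prop}
\begin{proof}
Two roots which are neither orthogonal nor proportional span an $A_2$. By Lemma \ref{A2} and irreducibility, a scaling gives $M_\alpha=c_\alpha+\blk q$ for all $\alpha$. The statement on centres in Lemma \ref{A2} is then the hypothesis of Lemma \ref{centres}.
\end{proof}

\section{Proof of the main theorem}
Parts I) and II) below establish Theorem \ref{Main} (1), and part III) establishes (2). We use Saito's criterion in the following form.

\begin{thm}[Saito's criterion, \cite{Sa}]
For a central arrangement of $N$ hyperplanes in $\bC^n$, any $n$ homogeneous logarithmic vector fields which are linearly independent over the polynomial ring and whose degrees add up to $N$ form a basis.
\end{thm}

It is thus enough to show that the $\theta_k$ are polynomial and tangent to $\cA$, that their degrees add up to $|\cA|$, and that their top homogeneous parts are independent. For (Grid) all of this is clear.

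\bigskip
\noindent I)\quad We prove polynomiality and tangency.

\medskip
\noindent{\it Step 1}.\quad Consider (Cat). We have $\theta_k(x_i)\in P_{\hat C}(x_i)S$ for $k<\ell$, and $\theta_\ell(x_i)\in fP_C(x_i)S$. This holds by Proposition \ref{tangent} (1) if $m\geq1$, and by definition if $m=0$. Since $(x^2-c^2)P_C(x)=P_{\hat C}(x)$, all these elements are polynomials divisible by $\prod_{d\in C_i}(x_i-d)$. Tangency to the long hyperplanes follows from Proposition \ref{tangent} (3) if $m\geq1$. If $m=0$, it holds because $P_C$ and $P_{\hat C}$ are odd.

\medskip
\noindent{\it Step 2}.\quad Consider the short hyperplanes of (Shi), and fix $k$. Let $a'\geq-1$ be the largest odd integer with $a'\leq a_k$, and $b'$ the largest even integer with $b'\leq b_k$. Then $D_k=K(\max(a',0),b')$. Put $c_0=(a'+1)/2$ and $c_1=(b'+1)/2$. Both numbers satisfy the hypothesis of Proposition \ref{tangent} (2) for $D_k$.

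Put $\nu_i=a_i-a'$ when $c=c_0$, and $\nu_i=b_i-b'$ when $c=c_1$. Let
$$\pi_{i,c}=1,\quad x_i-c,\quad x_i^2-c^2\qquad\text{according as}\qquad\nu_i\leq0,\quad\nu_i=1,\quad\nu_i=2.$$
Then $P_{D_k}(x_i)\pi_{i,c_0}\pi_{i,c_1}$ is a polynomial vanishing on $C_i$. This includes the case $a_k=0$, where $c_0=0$ and $\pi_{i,c_0}=x_i^{a_i+1}$ cancels the pole of $P_{D_k}$. The factors $\pi_{i,c_0}$ and $\pi_{i,c_1}$ are coprime. So by Proposition \ref{tangent} (2) it suffices to prove that $\pi_{i,c}$ divides $h_k(c-s)$.

We have $\nu_k\in\{0,1\}$. By the definition of (Shi), the indices with $\nu_i=1$ precede those with $\nu_i\in\{0,2\}$, and $\nu_i\leq\nu_k+1$. Hence $\nu_i\leq1$ for $i<k$, and for these $i$ the factor $L_k(c-s)$ is divisible by $x_i-c$. If $\nu_k=0$, then $\nu_i\leq0$ for $i\geq k$, and nothing more is needed.

If $\nu_k=1$, then $c\in T_k$, so $\rho_k\in\bC[t]$ and $\rho_k(c-s)=0$. The value of $(R_k(t)-R_k(-t))/2t$ at $t=c-s$ is $R_k(s-c)/(2s-2c)$ if $c\neq s$, and $R_k'(0)$ if $c=s$. In both cases it is a constant multiple of
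\begin{equation}\label{factor}
(x_k-c)\prod_{j>k}(c^2-x_j^2).
\end{equation}
This is divisible by $\pi_{i,c}$ for all $i\geq k$.

For (Shi$'$), the factor $c^2-x_\ell^2$ in \eqref{factor} shows that $\theta_1,\dots,\theta_{\ell-1}$ are also tangent to $x_\ell=-b/2$. For $\theta_\ell$, the factor $L_\ell$ handles the indices $i<\ell$ as before. By the choice of $\varphi$, the polynomial $h_\ell(\frac a2-s)$ is divisible by $x_\ell-\frac a2$, and $h_\ell(\frac b2-s)$ by $x_\ell+\frac b2$. This handles $i=\ell$.

\medskip
\noindent{\it Step 3}.\quad Consider the long hyperplanes of (Shi) and (Shi$'$). By Proposition \ref{tangent} (3), we must show that $h_k(x_i-s)$ vanishes on $x_i\pm x_j=2s$ for $i<j$. If $i<k$, then $L_k(x_i-s)=0$. This covers $k=\ell$. If $i\geq k$, then $R_k(s-x_i)=0$, and $R_k(x_i-s)$ has the factor $(x_i-2s)^2-x_j^2$. Part I) is proved.

\bigskip
\noindent II)\quad We compute degrees and top parts.

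For (Cat), write $|\hat C|-2=\deg P_C=2e+2m+1$, and let $\bar f$ be the top part of $f$. Use Lemma \ref{leading} if $m\geq1$, and the definition if $m=0$. Up to nonzero constants, the top parts of $\theta_k$ $(k<\ell)$ and $\theta_\ell$ are $\eta[t^{2e+2k}\lambda^m]$ and $\bar f\,\eta[t^{2e}\lambda^m]$. They are independent by Lemma \ref{indep} (1). The degrees are
$$\deg\theta_k=|\hat C|+2m(\ell-1)+2k-2\quad(k<\ell),\qquad\deg\theta_\ell=|\hat C|+2m(\ell-1)-2+\deg f.$$
Since $\deg f=2\ell-\ell|\hat C|+\sum_i|C_i|$, their sum is $(2m+1)\ell(\ell-1)+\sum_i|C_i|=|\cA|$.

For (Shi) and (Shi$'$), we have $\deg P_{D_k}=|C_k|-|T_k|$. The polynomial $h_k$ has degree $2\ell-2+|T_k|$, and its top part is
$$-(m+1)\sum_{j\geq k}\lambda_j,\qquad x_k\lambda_k,\qquad t^2\lambda_k\qquad\text{for }|T_k|=0,1,2\text{ respectively.}$$
The last two cases are immediate. In the first, $R_k(t)=\mu(t-s)$ and $R_k(-t)=\mu(t+s)$ with $\mu(t)=\prod_{j\geq k}(t^2-x_j^2)$, so the fraction in $h_k$ has top part $-s\mu'(t)/t$.

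Let $2e_k+2m+1$ be the largest odd integer not exceeding $|C_k|$, and put $\eta_k=\eta[t^{2e_k}\lambda^m\lambda_k]$. The numbers $|C_k|$ differ by at most $2$, so the $e_k$ differ by at most $1$. Thus the $\eta_k$ are independent by Lemma \ref{indep} (2). If $T_k=\emptyset$, then $a_k$ is odd and $b_k$ is even, so $C_j=C_k$ for $j\geq k$. Lemma \ref{leading} now shows that
$$\deg\theta_k=|C_k|+2(m+1)(\ell-1),$$
and that the top part of $\theta_k$ is $-(m+1)\sum_{j\geq k}\eta_j$, $x_k\eta_k$ or $\eta_k$ in the three cases. These arise from the $\eta_k$ by a triangular matrix with nonzero diagonal, so they are independent. The degrees add up to $|\cA|$. This proves Theorem \ref{Main} (1).

\bigskip
\noindent III)\quad Let $\cA$ be equivariant with $c\cA$ free. We show that it is equivalent to a member of the four families. The converse follows from (1).

\medskip
\noindent{\it Step 1}.\quad We normalize the long hyperplanes. If $q=0$, then $\cA$ is in (Grid), so let $q\geq1$. For $\ell\geq3$ the long roots form the irreducible system $D_\ell$. The plane of each of its subsystems $A_2$ contains no short root, so Proposition \ref{ADE} applies.

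For $\ell=2$, the map $(x_1,x_2)\mapsto(x_1+x_2,x_1-x_2)$ exchanges long and short directions. It reduces the case $p=0$ to (Grid). If $p\geq1$, then by Proposition \ref{B2} (1) it lets us assume that the two sets $M_{x_1\pm x_2}$ are progressions with a common difference. Their centres can be translated independently.

In all cases we may assume that $M_\alpha=[-m,m]$ for all positive long roots, or that $M_\alpha=[-m,m+1]$ for all of them. If $p=0$, then $\cA$ is in (Cat) or (Shi). Let $p\geq1$ from now on.

\medskip
\noindent{\it Step 2}.\quad Let $M_\alpha=[-m,m]$. Proposition \ref{B2} (3), applied to the plane of $x_1$ and $x_j$, gives $C_j=\pm C_1$. Put $C=C_1\cap(-C_1)$. If $C_1\neq C$, then $0\in C$ and $C_1=C\cup\{c\}$ for some $c$. If $C_1=C$, let $c$ be the least nonnegative integer outside $C$. In both cases $C\subset C_j\subset\hat C$ and $0\in\hat C$. For $m\geq1$, the same proposition shows that $C$ and $\hat C$ are saturated. Thus $\cA$ is in (Cat).

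\medskip
\noindent{\it Step 3}.\quad Let $M_\alpha=[-m,m+1]$. For $i<j$, apply Proposition \ref{B2} (2) with $x=x_i-\frac12$ and $y=x_j$. We find that all $C_i$ lie in $\frac12\bZ$, and that
\begin{align}
\{d,-d\}\cap C_j\neq\emptyset\ &\Rightarrow\ \{d,1-d\}\subset C_i&&(d>0),\label{R1}\\
\{d,1-d\}\cap C_i\neq\emptyset\ &\Rightarrow\ \{d,-d\}\subset C_j&&(d\leq0).\label{R2}
\end{align}

Turn each list in \eqref{lists} into a sequence of hyperplanes, as follows. Replace each entry $d$ by the $\ell$ hyperplanes $x_i=d$, with $i$ increasing if $d>0$ and decreasing if $d\leq0$. The first sequence begins
$$x_\ell=0,\dots,x_1=0,\quad x_1=1,\dots,x_\ell=1,\quad x_\ell=-1,\dots,x_1=-1,\quad x_1=2,\dots.$$
The family (Shi) consists exactly of the arrangements whose short hyperplanes form an initial segment of each sequence.

Call two parallel neighbours in a sequence a \emph{twin}. The twins are $\{x_1=d,\ x_1=1-d\}$ for $d\leq0$, and $\{x_\ell=d,\ x_\ell=-d\}$ for $d>0$. Regard each twin as a single term. If $\cA$ contains a member of some term, then it contains every member of the preceding term. Indeed, for the term containing $x_j=d$ with $d>0$ and $j\geq2$, use \eqref{R1} with $i=j-1$. For the term containing $x_i=d$ with $d\leq0$ and $i<\ell$, use \eqref{R2} with $j=i+1$. The only other terms are the first ones.

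Hence $\cA$ meets each sequence in an initial run of complete terms, possibly followed by one member of a twin. Call that member \emph{reversed} if it is the later of the two. If there is no reversed member, $\cA$ is in (Shi).

The reflections $x_1\mapsto1-x_1$ and $x_\ell\mapsto-x_\ell$ preserve the set of long hyperplanes. Each of them swaps the two members of every twin in its own variable, and fixes all other short hyperplanes. So they remove all reversed members, with one exception: both sequences end in half a twin in the same variable, and exactly one of the two members is reversed.

The map $x_i\mapsto\frac12-x_{\ell+1-i}$ preserves the set of long hyperplanes and exchanges the two sequences. In the exceptional case we may therefore assume that the variable is $x_\ell$. Using $x_\ell\mapsto-x_\ell$, we may also assume that the reversed member lies in the second sequence. Then $\cA$ is in (Shi$'$). This finishes the proof of Theorem \ref{Main}.\qed

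\section{Other root systems}
For a simply laced irreducible root system of rank at least two, Proposition \ref{ADE} and \cite{Y} give the answer. A nonempty equivariant deformation has a free coning exactly when it is equivalent to an extended Catalan or Shi arrangement. In type $A$, a criterion for more general deformations is given in \cite{Gr}.

We turn to $F_4$, with long roots $\pm x_i\pm x_j$ and short roots $\pm x_i$ and $\frac12(\pm x_1\pm x_2\pm x_3\pm x_4)$. A \emph{Shi--Catalan arrangement} has $M_\alpha=[-b,b]$ or $[1-b,b]$ for $\alpha\in\Phi^+$, where $b\in\bZ_{\geq0}$ and the interval depends only on the length of $\alpha$. Its coning is free by \cite{AT}, or by \cite{Y} when one of the intervals is empty.

\begin{thm}
An equivariant deformation of type $F_4$ has a free coning if and only if it is equivalent to a Shi--Catalan arrangement or, for some $m\geq0$ and $k\geq1$, to the arrangement
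$$M_{x_i\pm x_j}=[-m,m],\qquad M_{x_i}=[1-k,k],\qquad M_{(x_1\pm x_2\pm x_3\pm x_4)/2}=\blk{2k}.$$
\end{thm}
\begin{proof}
Abe and Yoshinaga \cite{AY} proved that a central arrangement is free if its Ziegler restriction onto a hyperplane $H$ is free and its localizations at the codimension three flats inside $H$ are free. Take for $H$ the hyperplane at infinity. The displayed arrangement has the same Ziegler restriction as a Shi--Catalan arrangement, and this is free by \cite{Z}. Its rank two parts are grids, translates of extended Catalan or Shi arrangements of type $A_2$, and members of (Cat) with $\ell=2$. Hence its coning is free.

Conversely, let $c\cA$ be free, with $p$ translates for short roots and $q$ for long roots. The roots of each length form a system $D_4$, to which Proposition \ref{ADE} applies. There is a linear automorphism sending short roots to long roots and long roots to doubles of short roots. This settles the case $pq=0$. It also lets us assume $q=1$ whenever $p=1$.

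Suppose $p,q\geq2$, and scale the long progressions to have difference $1$. By Proposition \ref{B2} (2) and (3), a translate of a short progression lies in $\frac12\bZ$ and has two elements at distance at most $1$. So its difference is $1$ or $\frac12$. The automorphism above reduces the second case to the first. Thus for all $p,q\geq1$ we may assume that each $M_\alpha$ is a progression of difference $1$, with centre $c_\alpha$.

Two orthogonal short roots $x,y$ span a $B_2$. Let $\epsilon$ be the pair $(c_x,c_y)$ after the translation which makes $c_{x\pm y}=0$. If $q$ is odd, Proposition \ref{B2} (3) gives $\epsilon=(0,0)$ for odd $p$, and $\epsilon=(0,0)$ or $(\pm\frac12,\pm\frac12)$ for even $p$. If $q$ is even, then $p\geq2$. Take an element $c$ of largest absolute value in the two translated sets $X,Y$, say $c\in X$. Proposition \ref{B2} (2) gives $Y=[\frac12-|c|,|c|-\frac12]$. So $X$ is $[-|c|,|c|]$ with one end removed. Hence $\epsilon=(\pm\frac12,0)$ or $(0,\pm\frac12)$, and
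\begin{equation}\label{defect}
c_{x+y}-c_x-c_y=\pm\half\qquad\text{if $q$ is even.}
\end{equation}

If $p$ and $q$ have the same parity, these relations and Lemma \ref{A2} verify the hypothesis of Lemma \ref{centres} for $F_4$. So $\cA$ is equivalent to a Shi--Catalan arrangement.

Otherwise, translate so that $c_\alpha=0$ on the system $D_4$ with odd multiplicity, and let $\Psi$ be the other system $D_4$. Suppose that $c_\alpha=\pm\frac12$ on all of $\Psi$. By Lemma \ref{A2}, the roots with $c_\alpha=\frac12$ are closed under addition in $\Psi$, so they form a positive system of $\Psi$. It extends to one of $F_4$, and $\cA$ is a Shi--Catalan arrangement for that choice. By \eqref{defect}, this covers the case of even $q$ and odd $p$.

Finally let $q$ be odd and $p$ even. The short roots fall into three classes, each consisting of four orthogonal pairs, and the Weyl group permutes the classes transitively. By the values of $\epsilon$, on each class either all $c_\alpha$ vanish or all are $\pm\frac12$. Three short roots with sum zero lie in different classes. So Lemma \ref{A2} shows that the number of nonvanishing classes is three or one. The first case was just treated. In the second, the Weyl group moves the class to $\{\pm x_i\}$ and makes every $c_{x_i}$ equal to $\frac12$. This is the displayed arrangement.
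\end{proof}

\end{document}
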